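\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lin}[1]{\mathcal{L}(#1)}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Linear Rigidity of Unbounded Circular Domains in Spaces of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every biholomorphic mapping between the operator domains $I<Z^*Z$,
taken in the identity components of two closed unital Jordan algebras of
operators, is a linear isometry. We also show that, for Hilbert spaces of any
dimension, every biholomorphic mapping between components of the set
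$I+Z_1^*Z_1<Z_2^*Z_2$ has the form $Z\mapsto LZU$ with $L$ $J$-unitary and $U$
unitary. Harris proved the first statement for automorphisms under a removable
singularity hypothesis, and the second for operators on a finite dimensional
space. Thus both of his theorems hold without their additional hypotheses.
\end{abstract}

{\bf 0. Introduction.}
This paper determines the biholomorphic mappings of two families of unbounded
operator domains introduced by Harris in~\cite{USD}. The first family consists of
the analogues $I<Z^*Z$ of the exterior of the unit disc in closed unital Jordan
algebras of operators. The second consists of the analogues
$I+Z_1^*Z_1<Z_2^*Z_2$ of the domain $1+|z_1|^2<|z_2|^2$ in $\C^2$. The main
results on automorphisms in~\cite{USD}, Theorems~9 and~6 there, say that the
automorphisms of these domains are linear. Each has a restriction which comes
from its proof.

For the first family, the algebra is assumed to have the {\em removable
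singularity property}: bounded holomorphic functions on the identity component
of the invertible elements of the open unit ball must extend to the whole ball.
Harris verified this for finite dimensional algebras and weakly closed unital
$J^*$-algebras~\cite{USD}, and later for $C^*$-algebras of real rank
zero~\cite{BAS,RRZ}. However, the property already fails for
$C[0,1]$~\cite{BAS}, and it fails for the disc algebra and for $H^\infty$. We
show that no hypothesis on the algebra is needed, and we allow mappings between
the domains of two different algebras. In particular, the complex structure of
the domain determines the algebra up to isometry.

Since extension across the singular elements is not available, we extend the
mapping across the unit sphere instead. We first prove that it is homogeneous.
This uses the Liouville theorem of~\cite{USD} and the decomposition of complete
vector fields under the circle group, an idea of Kaup and Upmeier~\cite{KU}. A
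main lemma then shows that a holomorphic vector field which is tangent to the unit
sphere near $I$ and vanishes on the scalars is linear. Local rigidity at the
boundary is known for the ball of $\C^n$ and for the classical domains by work of
Alexander~\cite{alex} and of Tumanov and Khenkin~\cite{TK}. Our lemma applies to
infinite dimensional algebras which need not be closed under adjoints.

For the second family, Harris assumes that the operators act on a finite
dimensional space. In infinite dimensions the set has infinitely many components,
and all but one contain complex lines and so cannot be compared with a ball. We
show that no two components are holomorphically equivalent and that each has only
the expected linear automorphisms. For the new components we use a Hartogs
extension and Segre varieties, in the manner of Webster~\cite{web}.

Throughout, Hilbert spaces are complex and $\Lin{H,K}$ is the space of bounded
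operators from $H$ to $K$, with $\Lin{H}=\Lin{H,H}$. The open unit ball of a
space $\A$ of operators is $\A_0$. We write $A<B$ when $B-A$ is positive and
invertible, and $xa^*$ for the operator $\xi\mapsto(\xi,a)x$. For $\|B\|<1$, the
M\"obius transformation
\begin{equation}\label{mob}
T_B(Z)=(I-BB^*)^{-1/2}(Z+B)(I+B^*Z)^{-1}(I-B^*B)^{1/2}
\end{equation}
preserves the open and closed unit balls of $\Lin{H,K}$ and has inverse $T_{-B}$.
When $K=H$ it preserves the unitary operators. See~\cite{BSD} for these facts
and~\cite{IS} for holomorphy in Banach spaces.

\bigskip
{\bf 1. Exterior Domains in Power Algebras.}
A {\em power algebra} is a closed complex subspace $\A$ of $\Lin{H}$, where
$H\neq\{0\}$, which contains $I$ and is closed under squaring. It is then closed
under the products $ZW+WZ$ and $ZWZ$. Let $G_I(\A)$ be the component of $I$ in
the set of invertible operators belonging to $\A$, and put
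\[
\D(\A)=\{Z\in G_I(\A):\ I<Z^*Z\},\qquad \E(\A)=G_I(\A)\cap\A_0 .
\]
Both sets are connected, since any path in $G_I(\A)$ can be rescaled. Inversion
maps $G_I(\A)$ onto itself~\cite[Example~1]{USD}, so it maps $\D(\A)$
biholomorphically onto $\E(\A)$.

\begin{thm}\label{ext}
Let $\A$ and $\B$ be any power algebras. The biholomorphic mappings of $\D(\A)$
onto $\D(\B)$ are exactly the restrictions of the linear isometries $L$ of $\A$
onto $\B$ with $L(I)\in G_I(\B)$. The same is true of the biholomorphic mappings
of $\E(\A)$ onto $\E(\B)$.
\end{thm}

\begin{cor}\label{alg}
If $\A$ and $\B$ are closed unital algebras of operators, the biholomorphic
mappings of $\D(\A)$ onto $\D(\B)$ are the mappings $U\rho(Z)$, where
$U\in G_I(\B)$ is unitary and $\rho$ is an isometric Jordan isomorphism of $\A$
onto $\B$. In particular, two unital $C^*$-algebras have holomorphically
equivalent domains if and only if they are Jordan $*$-isomorphic.
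\end{cor}

{\bf Example.}
Let $\A$ be $C[0,1]$, the disc algebra or $H^\infty$. Each $Z\in G_I(\A)$ is an
exponential $e^x$, and $f(Z)=\exp\frac12[x(0)+x(\frac12)]$ does not depend on the
choice of $x$. This function is holomorphic, homogeneous of degree one and
bounded on $\E(\A)$. An extension to $\A_0$ would be a linear functional with
square $Z(0)Z(\frac12)$, which is impossible. Thus Theorem~\ref{ext} applies to
these algebras, although \cite[Th.~9]{USD} does not.

\medskip
As in~\cite{USD}, the theorem concerns the identity component. If $\A$ is closed
under adjoints, every other component of the invertible operators in $\A$
contains a unitary operator $U$, and the theorem covers that component when it is
applied to the power algebra $U^*\A$. We do not treat the other components when
$\A$ is not closed under adjoints.

The proof uses vector fields. Let $\Omega$ be an open convex subset of a Banach
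space. A continuous linear functional $\ell$ {\em supports} $\Omega$ at
$P\in\partial\Omega$ if $\re\ell(Z-P)\le0$ for all $Z\in\Omega$. Call a
holomorphic vector field $Y$ {\em tangent} to $\Omega$ if $\re\ell(Y(P))=0$
whenever $P\in\partial\Omega$ is in the domain of $Y$ and $\ell$ supports
$\Omega$ at $P$. This holds if the integral curve through each such $P$ stays in
$\overline\Omega$ for small positive and negative times.

Suppose $F:\U\to\U'$ is biholomorphic and $F(\U\cap\Omega)=\U'\cap\Omega'$, where
$\Omega'$ is also open and convex. If $\ell$ supports $\Omega'$ at $F(P)$, then
differentiation along segments from $P$ shows that $\ell\circ DF(P)$ supports
$\Omega$ at $P$. Hence the field $F_*Y$ defined by $F_*Y(F(Z))=DF(Z)Y(Z)$ is
tangent to $\Omega'$ whenever $Y$ is tangent to $\Omega$.

If $a$ and $a^*$ are in $\A$, the flow of the field $a-Za^*Z$ is $T_{b(t)}$,
where
\begin{equation}\label{flow}
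b(t)=ta-\tfrac13t^3aa^*a+\cdots
\end{equation}
is the hyperbolic tangent series. Indeed, the coefficient matrix of $T_{b(t)}$ is
$\exp t\left[\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right]$. Thus this
field is tangent to $\A_0$. Note that $b(t)$ and $b(t)^*$ are in $\A$ for small
$t$.

We deduce Theorem~\ref{ext} from four lemmas.

\begin{lem}\label{rigid}
Let $Y$ be a holomorphic vector field on a neighborhood of $I$ in a power algebra
$\A$. If $Y$ is tangent to $\A_0$ and vanishes on the scalars near $I$, then $Y$
agrees near $I$ with a linear map.
\end{lem}

{\bf Proof.}
The Cayley transform $c(Z)=2(I+Z)^{-1}-I$ is a biholomorphic involution of the
domain $\mathcal V=G_I(\A)-I$. It takes $I$ to $0$ and interchanges $\A_0$ with
the cone $\Pi=\{x\in\A:\re x>0\}$. Let $\sum Q_m$ be the Taylor series of $c_*Y$
at $0$. A functional which supports $\Pi$ at $x$ also supports it at $tx$ for
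$t>0$. Hence each homogeneous polynomial $Q_m$ is tangent to $\Pi$. Also, each
$Q_m$ vanishes on the scalars. Since $Y=\sum c_*Q_m$ near $I$, it suffices to
show that each $c_*Q_m$ is linear.

Fix $Q=Q_m$ and put
\begin{equation}\label{R}
R(Z)=c_*Q(Z)=-\tfrac12(I+Z)\,Q(c(Z))\,(I+Z),\qquad Z\in\mathcal V .
\end{equation}
Then $R$ is tangent to $\A_0$ and $R(0)=0$. Let $\sum_{k\ge1}R_k$ be the Taylor
series of $R$ at $0$. We claim that if $\|Z\|=1$, there is a functional $\ell$
with
\begin{equation}\label{nr}
\|\ell\|=\ell(Z)=1,\qquad \ell(R_k(Z))=0\quad\text{for all }k\ge2 .
\end{equation}

Suppose first that the spectral radius of $Z$ is less than $1$, and take any
$\ell$ with $\|\ell\|=\ell(Z)=1$. The function $\ell(R(\lambda Z))/\lambda$ is
holomorphic on a neighborhood of the closed unit disc. Its real part vanishes for
$|\lambda|=1$, since $\bar\lambda\ell$ supports $\A_0$ at $\lambda Z$. Hence the
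function is constant and (\ref{nr}) holds.

Otherwise we may rotate $Z$ and suppose that $1$ is in its spectrum. Then there
are unit vectors $\xi_j$ with $(Z-I)\xi_j\to0$, and also $(Z^*-I)\xi_j\to0$ since
$\|Z\|=1$. A weak$^*$ cluster point of the corresponding vector states is a state
$\omega$ of $\Lin{H}$ with
\begin{equation}\label{mult}
\omega(ZT)=\omega(TZ)=\omega(T),\qquad T\in\Lin{H}.
\end{equation}
Let $\mathcal P$ be the closure of the polynomials in $Z$ and put
\[
\mathcal M=\{x\in\mathcal P:\ \omega(x)=0\},\qquad
\mathcal C=\{x\in\mathcal M:\ \re x\ge0\}.
\]
By (\ref{mult}), $\mathcal M$ is the closure of the operators $(I-Z)p(Z)$ with
$p$ a polynomial.

We show that $\mathcal C-\mathcal C$ is dense in $\mathcal M$. On the closed unit
disc, $|1-z|^2\le2\re(1-z)$. Hence if $|p|\le M$ there, the polynomials $2M(1-z)$
and $2M(1-z)+(1-z)^2p(z)$ have non-negative real part there. By von Neumann's
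inequality their values at $Z$ are in $\mathcal C$, so
$(I-Z)^2p(Z)\in\mathcal C-\mathcal C$. The polynomials
$(1-z)[1-(\frac{1+z}2)^n]$ are divisible by $(1-z)^2$ and converge to $1-z$
uniformly on the disc. Density follows by von Neumann's inequality again.

If $x\in\mathcal C$ and $s$ is real, then $x+isI\in\partial\Pi$ and $-\omega$
supports $\Pi$ at this point. Thus
\[
\re\omega(Q(x+isI))=0 .
\]
A continuous real polynomial which vanishes on a convex cone vanishes on the
closed real span of the cone, so this equation holds for all $x\in\mathcal M$.
Since $\mathcal M$ is a complex subspace, the holomorphic function
$\omega(Q(x+isI))$ is constant on it, with value $\omega(Q(isI))=0$. As this is a
polynomial in $s$, it follows that $\omega\circ Q=0$ on
$\mathcal P=\mathcal M+\C I$. For $|\lambda|<1$ we have
$c(\lambda Z)\in\mathcal P$, so $\omega(R(\lambda Z))=0$ by (\ref{R})
and~(\ref{mult}). Thus (\ref{nr}) holds with $\ell=\omega$.

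Now (\ref{nr}) forces $R_k=0$ for $k\ge2$. (Compare~\cite{NR}.) Indeed, it gives
$\|Z+R_k(Z)\|\ge\|Z\|$ for all $Z\in\A$. Hence the local inverse of $Z+R_k(Z)$
maps a small ball about $0$ into itself. This inverse fixes $0$ and has
derivative $I$ there, so it is the identity by Cartan's uniqueness theorem.
Therefore $R=R_1$ on the connected set $\mathcal V$. \hfill$\Box$

\begin{lem}\label{quad}
Let $Y_0,Y_2:G_I(\A)\to\A$ be holomorphic and homogeneous of degrees $0$ and $2$.
If $Y_0+Y_2$ is tangent to $\A_0$, then $Y_0$ is a constant $a$, $a^*\in\A$ and
$Y_2(Z)=-Za^*Z$.
\end{lem}

{\bf Proof.}
Put $a=Y_0(I)$. If $\omega$ is a state and $|\lambda|=1$, then
$\bar\lambda\omega$ supports $\A_0$ at $\lambda I$. Hence
$\bar\lambda a+\lambda Y_2(I)$ is skew-adjoint for all $|\lambda|=1$, so
$Y_2(I)=-a^*$. The field
\[
[Y_0(Z)-a]+[Y_2(Z)+Za^*Z]
\]
is therefore tangent to $\A_0$ and vanishes on the scalars. By Lemma~\ref{rigid}
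and the identity theorem, it is linear on $G_I(\A)$. The two brackets have
degrees $0$ and $2$, so both vanish. \hfill$\Box$

\begin{lem}\label{series}
Let $f:\E(\A)\to\B$ be holomorphic and bounded on $r\E(\A)$ for each $r<1$. Then
$f=\sum_{n\ge0}f_n$ uniformly on each of these sets, where $f_n$ is holomorphic on
$G_I(\A)$ and homogeneous of degree $n$. The term $f_0$ is a constant, which we
denote by $f(0)$. If $f$ has values in $\B_0$, then $\beta=\|f(0)\|<1$ and
\begin{equation}\label{schwarz}
\|f_n(Z)\|\le\|Z\|^n,\qquad \|f(Z)\|\le\frac{\beta+\|Z\|}{1+\beta\|Z\|}.
\end{equation}
\end{lem}

{\bf Proof.}
For $Z\in G_I(\A)$, the function $f(\lambda Z)$ is holomorphic for
$0<|\lambda|<1/\|Z\|$ and has a removable singularity at $0$. Let $f_n(Z)$ be its
Taylor coefficients. The Cauchy formula and estimates give holomorphy, uniform
convergence and the first bound in~(\ref{schwarz}). The function $f_0$ is bounded
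on $G_I(\A)$, so it is constant by Liouville's theorem~\cite[Th.~2]{USD}. The
remaining assertions follow from the maximum principle and the Schwarz--Pick
lemma, applied to $\ell(f(\lambda Z))$ with $\|\ell\|=1$. \hfill$\Box$

\medskip
We need the following theorem of Upmeier~\cite{upm} and Vigu\'e~\cite{vig}; see
also~\cite{IS}. The complete holomorphic vector fields on a bounded domain in a
complex Banach space form a real Banach Lie algebra, with the supremum norm over
any fixed ball in the domain at positive distance from the boundary. Moreover,
$X$ and $iX$ are both complete only when $X=0$.

\begin{lem}\label{homog}
If $g$ is a biholomorphic mapping of $\E(\A)$ onto $\E(\B)$, then
$\|g(Z)\|=\|Z\|$ and $g(\lambda Z)=\lambda g(Z)$ for $0<|\lambda|\le1$.
\end{lem}

{\bf Proof.}
Put $h=g^{-1}$. The flow $W\mapsto g(e^{it}h(W))$ on $\E(\B)$ is generated by the
complete field $X(W)=i\sum ng_n(h(W))$. By (\ref{schwarz}) for $g$ and $h$, this
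field is bounded on $r\E(\B)$ for each $r<1$. Let $X=\sum X_n$ be its expansion
from Lemma~\ref{series}, and put $X_n=0$ for $n<0$. The rotated fields
\[
X^\theta(W)=e^{-i\theta}X(e^{i\theta}W)=\sum_n e^{i(n-1)\theta}X_n(W)
\]
are complete and depend continuously on $\theta$, uniformly on $r\E(\B)$. Hence
for $k\ge1$ and real $\alpha$, the field
\[
\frac1\pi\int_0^{2\pi}\cos(k\theta-\alpha)X^\theta\,d\theta
=e^{i\alpha}X_{1+k}+e^{-i\alpha}X_{1-k}
\]
is complete. It follows that $X_n=0$ for $n\ge3$ and that $X_0+X_2$ is complete.

The field $X_0+X_2$ is holomorphic on $G_I(\B)$. It is tangent to $\B_0$, since
its local integral curves through points of norm one are limits of integral
curves in $\E(\B)$. By Lemma~\ref{quad}, it has the form $a-Wa^*W$ with
$a,a^*\in\B$.

To show that $a=0$, we use a variant of the last step in the proof
of~\cite[Th.~9]{USD}. Let $b=b(t)$ be given by (\ref{flow}), with $t$ so small
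that $b^*\in\B$ and $\|b\|<1/3$. Since $T_b$ preserves $\E(\B)$, the operator
$W+b$ is invertible for each $W\in\E(\B)$. Taking $W$ to be a scalar, we see that
$b$ is quasinilpotent. Hence $W=b^*-\lambda I$ is in $\E(\B)$ for
$0<|\lambda|<2/3$, so the self-adjoint operator $b+b^*$ is quasinilpotent too.
Thus $b^*=-b$, so $b$ is normal and $b=0$. Therefore $a=0$.

We have shown that $X$ is homogeneous of degree one, so its flow commutes with
multiplication by $s$ for $0<s\le1$. Thus
\begin{equation}\label{commute}
g(\lambda h(sW))=s\,g(\lambda h(W))
\end{equation}
for $|\lambda|=1$, and hence for $|\lambda|\le1$. At $\lambda=0$ this gives
$g(0)=0$. Similarly $h(0)=0$, so $\|g(Z)\|=\|Z\|$ by~(\ref{schwarz}).

Fix $W\in\E(\B)$. By (\ref{commute}), the functions $g(\lambda h(sW))/(\lambda s)$
for $0<s\le1$ fit together to give a holomorphic function of $\lambda$ on
$\C\setminus\{0\}$. It has constant norm $\|W\|$, so it is constant, and its value
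at $1$ is $W$. Hence $g(\lambda h(W))=\lambda W$. \hfill$\Box$

\medskip
{\bf Proof of Theorem~\ref{ext}.}
Let $g$ be a biholomorphic mapping of $\E(\A)$ onto $\E(\B)$. By
Lemma~\ref{homog}, $g$ extends to a norm preserving biholomorphic mapping of
$G_I(\A)$ onto $G_I(\B)$ which is homogeneous of degree one. The field $I-Z^2$ is
tangent to $\A_0$, so its image under $g$ is tangent to $\B_0$. This image is
$Y_0+Y_2$, where
\[
Y_0(g(Z))=Dg(Z)I,\qquad Y_2(g(Z))=-Dg(Z)Z^2,
\]
and $Y_0$, $Y_2$ have degrees $0$, $2$. Put $U=g(I)=Dg(I)I$ and $L=Dg(I)$. By
Lemma~\ref{quad}, $U^*\in\B$ and
\begin{equation}\label{ode}
Dg(Z)I=U,\qquad Dg(Z)Z^2=g(Z)U^*g(Z).
\end{equation}
Let $x\in\A$. By the first equation,
\[
g(\lambda I+x)-\lambda U=\lambda[g(I+x/\lambda)-g(I)]
\]
is constant for $|\lambda|>\|x\|$, and its limit at infinity is $L(x)$. Hence
$g=L$ near $I$ and therefore on $G_I(\A)$. The second equation now gives
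\begin{equation}\label{jordan}
L(Z^2)=L(Z)U^*L(Z),\qquad Z\in\A .
\end{equation}

In particular, $U=UU^*U$, so the invertible operator $U$ is unitary. The map
$\rho(Z)=U^*L(Z)$ is unital and preserves squares, so it is multiplicative on the
closed algebra generated by $I$ and any one element of $\A$. Also,
$\|\rho(Z)\|=\|Z\|$ for $Z\in G_I(\A)$. Let $Z\in\A_0$ and put $x=c(Z)$. Then
$\re x>0$, so
\[
\|e^{-t\rho(x)}\|=\|\rho(e^{-tx})\|=\|e^{-tx}\|\le1,\qquad t\ge0 .
\]
Hence $\re\rho(x)\ge0$, so $\rho(Z)=c(\rho(x))$ has norm at most $1$. Thus $L$ is
a contraction. The same argument applies to $g^{-1}$, so $L$ is an isometry.
Further, $\rho(Z^{-1})\rho(Z)=\rho(Z)\rho(Z^{-1})=I$ for $Z$ near $I$ and hence
on $G_I(\A)$. Therefore
\begin{equation}\label{inv}
L(Z)^{-1}=U^*L(Z^{-1})U^*,\qquad Z\in G_I(\A).
\end{equation}

Now let $f$ be a biholomorphic mapping of $\D(\A)$ onto $\D(\B)$, and apply the
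above to $g(Z)=f(Z^{-1})^{-1}$. By (\ref{inv}), $f(Z)=U^*L(Z)U^*$. This is a
linear isometry of $\A$ onto $\B$, since $U,U^*\in\B$, and it takes $I$ to
$U^{-1}\in G_I(\B)$.

Conversely, let $L$ be a linear isometry of $\A$ onto $\B$ with
$U=L(I)\in G_I(\B)$. Lemma~\ref{quad}, applied to the image of $I-Z^2$ under $L$,
gives (\ref{jordan}) and hence (\ref{inv}). (Identities of this kind for linear
isometries go back to \cite{SL} and~\cite{AS}.) Thus
$\|L(Z)^{-1}\|=\|Z^{-1}\|$ on $G_I(\A)$. It follows that $L(G_I(\A))$ is an open
and relatively closed subset of $G_I(\B)$, so it is all of $G_I(\B)$. Hence $L$
maps $\E(\A)$ onto $\E(\B)$ and $\D(\A)$ onto $\D(\B)$. \hfill$\Box$

\medskip
Corollary~\ref{alg} follows from (\ref{jordan}), since $U^*\B=\B$ when $\B$ is an
algebra and since unital isometries between $C^*$-algebras preserve adjoints.

\bigskip
{\bf 2. Domains Defined by an Indefinite Form.}
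Let $H\neq\{0\}$ and $K$ be Hilbert spaces, and put $\K=K\times H$ and
$\A=\Lin{H,\K}$. Write $Z\in\A$ as $Z=(Z_1,Z_2)$ with $Z_1\in\Lin{H,K}$ and
$Z_2\in\Lin{H}$. Define
\[
J=\begin{bmatrix}-I&0\\0&I\end{bmatrix},\qquad [x,y]=(Jx,y),\qquad
S(Z,W)=W^*JZ-I,
\]
\[
\D=\{Z\in\A:\ I+Z_1^*Z_1<Z_2^*Z_2\}=\{Z\in\A:\ S(Z,Z)>0\}.
\]
An invertible $L\in\Lin{\K}$ is {\em $J$-unitary} if $L^*JL=J$. (Our $J$ is the
negative of the one in~\cite{USD}, which does not affect this condition.)

On the closure of $\D$ the operator $Z_2$ is bounded below, so $\dim\ker Z_2^*$
is locally constant there. The components of $\D$ are the non-empty sets
\[
\D_\mu=\{Z\in\D:\ \dim\ker Z_2^*=\mu\}.
\]
Indeed, one can shrink $Z_1$ to $0$, deform $Z_2$ to twice an isometry by polar
decomposition, and use the connectedness of the unitary group. If
$\dim H<\infty$, then $\D=\D_0$. Otherwise every cardinal $\mu\le\dim H$ occurs.

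\begin{thm}\label{indef}
Suppose $K\ne\{0\}$, and let $H$ have any dimension. Then $h$ is a biholomorphic
mapping of a component $\D_\mu$ onto a component $\D_\nu$ if and only if
$\mu=\nu$ and $h(Z)=LZU$, where $L$ is $J$-unitary and $U\in\Lin{H}$ is unitary.
\end{thm}

Thus the biholomorphic mappings of $\D$ onto itself are obtained by choosing a
pair $L$, $U$ independently for each component. When $\dim H<\infty$ this
is~\cite[Th.~6]{USD}. The proof shows that the theorem also holds for $K=\{0\}$,
except in the case $\mu=\nu=0$, which is covered by Theorem~\ref{ext}.

Call a functional on $\A$ {\em elementary} if it has the form
$\ell_{\xi,\zeta}(X)=\zeta^*X\xi$ with $\xi\ne0$ and $\zeta\neq0$. Call $P\in\A$
a {\em simple point} if $S(P,P)\ge0$ and $0$ is an isolated eigenvalue of
$S(P,P)$ of multiplicity one. A corresponding eigenvector is a {\em null vector}
for $P$.

For $Z$ and $W$ near a simple point $P$, the spectrum of $S(Z,W)$ near $0$
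consists of one simple eigenvalue $\tau(Z,W)$. It is holomorphic in $Z$ and
conjugate holomorphic in $W$. If $\tau(Z,W)=0$ and if $\xi$ and $\eta$ span the
kernels of $S(Z,W)$ and $S(Z,W)^*$, then the derivative of $\tau$ in $Z$ is
\begin{equation}\label{dtau}
\partial_Z\tau(Z,W)=(\eta^*\xi)^{-1}\,\ell_{\xi,\,JW\eta}.
\end{equation}
Near $P$, the set $\D$ is given by $\tau(Z,Z)>0$, so it is one side of a real
analytic hypersurface and lies in a single component.

\begin{lem}\label{segre}
Let $P$ be a simple point with null vector $\xi_0$. Let $h$ be a biholomorphic
mapping of a neighborhood of $P$ onto an open subset of $\A$ which takes points of
$\D$ into $\D$ and points of $\partial\D$ into $\partial\D$. Then $P'=h(P)$ is a
simple point. If $\xi_0'$ is a null vector for $P'$, then
\begin{equation}\label{normal}
\ell_{\xi_0',\,JP'\xi_0'}\circ Dh(P)\quad\text{is a non-zero multiple of}\quad
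\ell_{\xi_0,\,JP\xi_0}.
\end{equation}
Moreover, for all $Z$ near $P$, composition with $Dh(Z)$ permutes the elementary
functionals.
\end{lem}

{\bf Proof.}
The operator $S'=S(P',P')$ is positive and singular. Let $\omega$ be any state of
$\Lin{H}$ with $\omega(S')=0$. The function $\omega(S(h(Z),h(Z)))$ vanishes at $P$
and is non-negative where $\tau(Z,Z)>0$. Its differential at $P$ is therefore a
real multiple of that of $\tau(Z,Z)$. Hence the functional
$X\mapsto\omega(P'^*J\,Dh(P)X)$ is a multiple of $\ell_{\xi_0,JP\xi_0}$. The map
$X\mapsto P'^*J\,Dh(P)X$ is onto $\Lin{H}$, since $P'^*JP'$ is invertible. Thus
$\omega$ is unique.

If all the spectral projections of $S'$ for the intervals $[0,\epsilon)$ had
infinite rank, there would be an orthonormal sequence $\xi_j$ with
$S'\xi_j\to0$. Its even and odd subsequences would give two different states
vanishing at $S'$. Hence $0$ is an isolated eigenvalue of $S'$, and by uniqueness
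it has multiplicity one.

Let $\tau'$ be the eigenvalue function at $P'$. The real analytic function
$\tau'(h(Z),h(Z))$ vanishes on the hypersurface $\tau(Z,Z)=0$, so it is divisible
by $\tau(Z,Z)$. On complexifying the power series we obtain
\begin{equation}\label{polar}
\tau'(h(Z),h(W))=u(Z,W)\,\tau(Z,W)
\end{equation}
near $(P,P)$, with $u$ holomorphic in $Z$ and conjugate holomorphic in $W$. Here
$u(P,P)\neq0$ since $Dh(P)$ is invertible. Differentiate (\ref{polar}) in $Z$ at
a zero of $\tau$ and use (\ref{dtau}). This gives (\ref{normal}), and it shows
that $\ell_{\xi,JW\eta}\circ Dh(Z)^{-1}$ is elementary for $Z,W,\xi,\eta$ as
in~(\ref{dtau}).

Now let $(Z,\xi,\zeta)$ be any triple sufficiently near $(P,\xi_0,JP\xi_0)$. Put
\[
\eta=Z^*\zeta,\qquad \gamma=JZ\xi,\qquad r=J\zeta-P\eta,\qquad s=\xi-P^*\gamma .
\]
Then $r$ and $s$ are small and $\gamma^*r=s^*\eta$. Hence the operator
\[
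W=P+\frac{r\eta^*}{\|\eta\|^2}+\frac{\gamma s^*}{\|\gamma\|^2}
-\frac{(s^*\eta)\,\gamma\eta^*}{\|\gamma\|^2\|\eta\|^2}
\]
is near $P$ and satisfies $W\eta=J\zeta$ and $W^*\gamma=\xi$. It follows that
$S(Z,W)\xi=0$, $S(Z,W)^*\eta=0$ and $JW\eta=\zeta$. Thus
$\ell_{\xi,\zeta}\circ Dh(Z)^{-1}$ is elementary for an open set of pairs
$(\xi,\zeta)$.

By sesquilinearity, $\ell_{\xi,\zeta}\circ Dh(Z)^{-1}$ is a finite sum of
elementary functionals for every pair. Such a sum is elementary or zero exactly
when the $2\times2$ minors of its values on rank one operators vanish. These
minors are real polynomials in $(\xi,\zeta)$ which vanish on an open set, so they
vanish identically. Finally, (\ref{polar}) is symmetric in $h$ and $h^{-1}$, so
the same conclusion holds for $Dh(Z)$. \hfill$\Box$

\medskip
Suppose $\mu\ge1$, so that $\dim H=\infty$. Completing the square gives
\[
[Z\xi+\lambda x,Z\xi+\lambda x]\ge[Z\xi,Z\xi]-|[Z\xi,x]|^2/[x,x]
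\]
whenever $[x,x]>0$. Hence for each $Z\in\D_\mu$ there is a non-empty open set of
vectors $x\in\K$ such that
\begin{equation}\label{lines}
Z+xa^*\in\D_\mu\quad\text{for all }a\in H,
\end{equation}
namely a neighborhood of $(0,v)$, where $v$ is a non-zero vector in $\ker Z_2^*$.

\begin{lem}\label{affine}
If $\mu\ge1$, every biholomorphic mapping $h$ of $\D_\mu$ onto $\D_\nu$ has the
form $h(Z)=W_0+\Lambda(Z)$, where $\Lambda$ is an invertible linear map and
composition with $\Lambda$ permutes the elementary functionals.
\end{lem}

{\bf Proof.}
Choose an isometry $V\in\Lin{H}$ with $\dim\ker V^*=\mu$, and unit vectors
$v\in\ker V^*$ and $\xi_0\in H$. Put
\begin{equation}\label{P}
P=(0,\,V(2I-\xi_0\xi_0^*)),\qquad F=(0,\,v\xi_0^*).
\end{equation}
Then $P$ is a simple point. Moreover, $sP+\lambda F\in\D_\mu$ when $s>1$, and
also when $s=1$ and $\lambda\ne0$. If $f$ is a holomorphic function on $\D_\mu$
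with values in a Banach space, then
\[
\frac1{2\pi}\int_0^{2\pi}f(Z+e^{i\theta}F)\,d\theta
\]
is holomorphic on a neighborhood $\U$ of $P$. We may suppose that $\U\cap\D$ is
connected. For $s>1$ near $1$, the integral equals $f(Z)$ near $sP$ by the mean
value property. Hence it equals $f$ on $\U\cap\D$.

Apply this to $h$ and to the $\Lin{\A}$-valued function $Dh(Z)^{-1}$. We find
that $h$ extends holomorphically near $P$ and that $Dh(P)$ is invertible. Since
$h^{-1}$ is continuous on $\D_\nu$, the extension takes boundary points to
boundary points. Thus Lemma~\ref{segre} applies.

Fix $Z\in\D_\mu$ near $P$ and define the symmetric bilinear map
\[
\Gamma(X,Y)=Dh(Z)^{-1}D^2h(Z)(X,Y).
\]
For small real $t$, the functional
$\ell_{\xi,\zeta}\circ Dh(Z)^{-1}Dh(Z+tY)$ is elementary. We may write it as
$\ell_{\xi(t),\zeta(t)}$, where $\xi(t)$ and $\zeta(t)$ are differentiable curves
starting at $\xi$ and $\zeta$. Differentiation at $t=0$ gives
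\begin{equation}\label{star}
\zeta^*\Gamma(X,Y)\xi=0\quad\text{whenever }X\xi=0\text{ and }X^*\zeta=0 .
\end{equation}
Suppose $x,y\in\K$ are linearly independent and so are $a,b\in H$. By
(\ref{star}) and symmetry, $\Gamma(xa^*,yb^*)$ maps $a^\perp$ into $\C x$ and
$b^\perp$ into $\C y$. Hence
\begin{equation}\label{span}
\Gamma(xa^*,yb^*)\in\C\,xb^*+\C\,ya^* .
\end{equation}
Replace $y$ and $b$ by $x+ty$ and $a+tb$, and let $t\to0$. We see that
$\Gamma(xa^*,xa^*)$ has range in $\C x+\C y$ and vanishes on $\{a,b\}^\perp$.
Since $y$ and $b$ are arbitrary, $\Gamma(X,X)\in\C X$ for every $X$ of rank one.

Now let $X=xa^*\ne0$, with $x$ as in (\ref{lines}). The function
$\phi(\lambda)=h(Z+\lambda X)$ is entire and injective. By the last paragraph,
applied at the points $Z+\lambda X$, the vector $\phi''(\lambda)$ is a multiple of
$\phi'(\lambda)$ for small $\lambda$. Hence $\phi$ has values in a complex line,
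and an injective entire function with values in a line is affine. Thus
$\Gamma(xa^*,xa^*)=0$ for an open set of $x$, and so for all $x$. Polarization
gives
\[
\Gamma(xa^*,yb^*)+\Gamma(xb^*,ya^*)=0 .
\]
For independent pairs, (\ref{span}) shows that these two terms lie in subspaces
with zero intersection, so both vanish. By continuity and bilinearity, $\Gamma$
vanishes on pairs of finite rank operators.

Given unit vectors $\xi$ and $\zeta$, each $X\in\A$ differs by a finite rank
operator from $(I-\zeta\zeta^*)X(I-\xi\xi^*)$. Hence $\Gamma=0$ by (\ref{star})
and symmetry. Thus $D^2h$ vanishes on an open subset of $\D_\mu$, so $h$ is
affine. The assertion about $\Lambda$ follows from Lemma~\ref{segre}.
\hfill$\Box$

\medskip
For the component $\D_0$ we follow~\cite{USD} and use the involution
$\Theta(Z)=(Z_1Z_2^{-1},Z_2^{-1})$. It maps $\D_0$ biholomorphically onto
\[
\E=\{Z\in\A_0:\ Z_2^{-1}\text{ exists}\}.
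\]

\begin{lem}\label{ball}
Every biholomorphic mapping $g$ of $\E$ onto itself extends to a biholomorphic
mapping of $\A_0$ onto itself.
\end{lem}

{\bf Proof.}
Each $Z\in\A_0$ is the center of an analytic disc in $\A_0$ with boundary in
$\E$. Indeed, choose $\|Z\|<r<1$ and put $R=(r^2I-Z_1^*Z_1)^{1/2}$ and
$B=Z_2R^{-1}$. Then $\|B\|<1$ and
$\lambda\mapsto(Z_1,T_B(\lambda I)R)$ is such a disc.

Regard $Z_2\mapsto g(\cdot,Z_2)$, for invertible $Z_2$ with $\|Z_2\|<1/2$, as a
bounded holomorphic function with values in the Banach space of bounded
holomorphic maps on $\|Z_1\|<1/2$. Since $\Lin{H}$ has the removable singularity
property~\cite[Prop.~8]{USD}, $g$ extends holomorphically to a neighborhood of
$0$. Let $\sum p_n$ be its Taylor series there. The Cauchy estimates for
$\lambda\mapsto g(\lambda Z)$ give $\|p_n(Z)\|\le1$ on $\E$, and the discs above
give the same bound on $\A_0$. Hence the series defines a holomorphic extension of
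$g$ to $\A_0$. The same discs show that its values are in $\A_0$. The
corresponding extension of $g^{-1}$ is its inverse by the identity theorem.
\hfill$\Box$

\medskip
{\bf Proof of Theorem~\ref{indef}.}
The mappings $Z\mapsto LZU$ preserve $\D$. If $L=L_0|L|$ is the polar
decomposition of a $J$-unitary operator, then $L_0$ is block diagonal and
$L_0|L|^t$ is $J$-unitary for real $t$. Hence these mappings form a connected
group and preserve each component. It remains to show that a biholomorphic
mapping $h$ of $\D_\mu$ onto $\D_\nu$ has this form. Replacing $h$ by $h^{-1}$ if
necessary, we may suppose that $\mu\ge1$ or that $\mu=\nu=0$.

Suppose $\mu\ge1$, and let $h=W_0+\Lambda$ be as in Lemma~\ref{affine}. A linear
bijection of a tensor product of two vector spaces which permutes the non-zero
decomposable tensors is a product of two linear bijections, possibly with an
interchange of the factors~\cite{west}. Apply this to the span of the elementary
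functionals. We find that either $\Lambda(X)=AXB$ with $A$ and $B$ invertible, or
\[
\zeta^*\Lambda(X)\xi=\alpha(\xi)^*X\beta(\zeta)
\]
with conjugate linear bijections $\alpha:H\to\K$ and $\beta:\K\to H$. All these
maps are bounded because $\Lambda$ is. In the second case, take $Z$ and $x\neq0$
as in (\ref{lines}) and choose $\xi$ with $\alpha(\xi)^*x=1$. Then
$\Lambda(xa^*)\xi$ runs through all of $\K$ as $a$ varies, so $h(Z+xa^*)\xi=0$ for
some $a$. This is impossible since the operators in $\D$ are injective. Thus
$h(Z)=W_0+AZB$.

Let $\xi\in H$ be a unit vector and let $z\in\K$ satisfy $[z,z]=1$. The
$J$-unitary operators act transitively on such $z$, as one sees from block
diagonal unitaries and hyperbolic rotations in a plane. Hence some image $Q$ of
the point $P$ in (\ref{P}) under a mapping $Z\mapsto LZU$ is a simple point of
$\partial\D_\mu$ with null vector $\xi$ and $Q\xi=z$. By (\ref{normal}),
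$B^{-1}\xi$ is a null vector for $h(Q)$. Therefore
\[
[Az+W_0B^{-1}\xi,\;Az+W_0B^{-1}\xi]=\|B^{-1}\xi\|^2 .
\]
Replacing $z$ by $e^{i\theta}z$, we obtain $[Az,W_0B^{-1}\xi]=0$. The vectors $z$
span $\K$, so $W_0=0$. Then $[Az,Az]=\|B^{-1}\xi\|^2$ is a constant $c>0$
independent of $z$ and $\xi$. Hence $L=c^{-1/2}A$ is $J$-unitary, $U=c^{1/2}B$ is
unitary, and $h(Z)=LZU$.

Now suppose $\mu=\nu=0$. By Lemma~\ref{ball}, $g=\Theta\circ h\circ\Theta$
extends to a biholomorphic mapping of $\A_0$. If
$L=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ is $J$-unitary, then
\[
\Theta(L\,\Theta(Z))=\bigl((AZ_1+B)(CZ_1+D)^{-1},\;Z_2(CZ_1+D)^{-1}\bigr).
\]
The coefficient matrices of the transformations (\ref{mob}) are $J$-unitary. So
after replacing $h$ by $Lh$ for a suitable $L$, we may suppose that $M=g(0)$ has
first component $0$. By Cartan's theorem, $g=T_M\circ\Lambda$, where $\Lambda$ is
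a linear isometry of $\A$ onto itself~\cite{BSD}. The involution
\[
\sigma(Z)=g(-g^{-1}(Z))=T_M(-T_{-M}(Z))
\]
preserves $\E$ by the first expression and preserves the slice $Z_1=0$ by the
second. It therefore restricts to a biholomorphic mapping of $\E(\Lin{H})$, which
is linear by Theorem~\ref{ext}. Hence $T_M(M)=\sigma(0)=0=T_M(-M)$, so $M=0$ and
$g=\Lambda$.

Thus $\Lambda$ preserves the set $\Omega=\{Z\in\A:Z_2^{-1}\text{ exists}\}$. It
must then preserve
\[
\mathcal N=\{X\in\A:\ \Omega+X\subseteq\Omega\}=\{X\in\A:\ X_2=0\}.
\]
Every linear isometry of $\Lin{H,\K}$ onto itself has the form $Z\mapsto VZV'$
with $V$ and $V'$ unitary, or the form $Z\mapsto VZ^*V'$ with $V,V':H\to\K$
antiunitary~\cite{franz}. In the second case the operators in
$\Lambda(\mathcal N)$ would have a common non-zero vector in their kernels. The
operators in $\mathcal N$ do not, since $K\ne\{0\}$. Hence $\Lambda(Z)=VZV'$, and
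$\Lambda(\mathcal N)=\mathcal N$ shows that $V$ is block diagonal, say with
entries $V_1$ and $V_2$. Therefore
\[
h(Z)=\Theta(\Lambda(\Theta(Z)))=(V_1Z_1V_2^{-1},\;V'^{-1}Z_2V_2^{-1}),
\]
which has the required form. \hfill$\Box$

\end{document}
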